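\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Strong Solutions of Reflecting SDEs with Bounded Measurable Drift
via a Half-Space Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We give a short proof of the theorem of Yang and Zhang that Brownian motion with a
bounded measurable drift, normally reflected in a bounded $C^3$ domain, is the unique
strong solution of its equation. We embed the domain into a half-space of $\R^{d+1}$
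and remove the drift by solving Neumann problems for the first $d$ coordinates and a
Dirichlet problem for the last one. After this transformation the reflection cannot
increase the Euclidean distance between two solutions, so no boundary test function
is needed. The proof also applies to $C^2$ domains.

\vspace{3mm}
\noindent\textbf{Key Words:} reflecting diffusion; measurable drift; pathwise
uniqueness; Zvonkin transformation; half-space embedding.

\vspace{3mm}
\noindent\textbf{AMS Mathematics Subject Classification:} Primary 60H10. Secondary 60J60.

\tableofcontents

\section{Introduction}

Fix a bounded domain $D\subset\Rd$ of class $C^3$, with unit inward normal $n$, and a
Borel vector field $b:[0,\infty)\times\bar D\to\Rd$ which is bounded on $[0,T]\times D$
for each finite $T$. S.~Yang and T.~Zhang proved in \cite{YZ} that the stochastic
differential equation (SDE) with drift $b$ and normal reflection in $D$ has a unique
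strong solution. This paper gives a short proof of their theorem.

To be precise, let $W$ be a $d$-dimensional Brownian motion with respect to a filtration
$(\mathcal F_t)$ satisfying the usual conditions. A \emph{solution} is a continuous
adapted pair $(X,L)$, where $X$ takes values in $\bar D$ and $L$ has finite total
variation $|L|_t$ on each interval $[0,t]$, such that almost surely
\begin{equation}\label{sde}
\left\{
\begin{aligned}
&X_t=X_0+W_t+\int_0^t b(s,X_s)\,ds+L_t,\\
&L_t=\int_0^t n(X_s)\,d|L|_s,\qquad |L|_t=\int_0^t I_{\{X_s\in\p D\}}\,d|L|_s .
\end{aligned}
\right.
\end{equation}
A solution with $X_0=x\in\bar D$ is \emph{strong} if it is adapted to the augmented
filtration of $W$.

\medskip
For Lipschitz coefficients, reflecting SDEs were solved by H.~Tanaka \cite{Tanaka} in
convex domains, by P.L.~Lions and A.S.~Sznitman \cite{LS} and Y.~Saisho \cite{Saisho}
without convexity, and by P.~Dupuis and H.~Ishii \cite{DI2} for oblique reflection in
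nonsmooth domains. Irregular coefficients in dimension one were treated by
A.Yu.~Veretennikov \cite{Ver2} and T.S.~Zhang \cite{Zhang}.

When there is no boundary, a measurable drift can be handled by the method of
A.K.~Zvonkin \cite{Zvonkin} and A.Yu.~Veretennikov \cite{Ver1}; see also \cite{GM,KR}.
One finds a bi-Lipschitz map $u(t,\cdot)$ for which $u(t,X_t)$ has no drift, and applies
It\^o's formula to $|u(t,X_t)-u(t,\tilde X_t)|^2$ for two solutions $X$ and $\tilde X$.
With reflection, this computation produces the additional term
\begin{equation}\label{bdry}
2\big(u(t,X_t)-u(t,\tilde X_t)\big)\cdot\p_n u(t,X_t)\,d|L|_t
\end{equation}
and its counterpart for $\tilde X$. In general the integrand has no sign and is only of
first order in $|X_t-\tilde X_t|$, which is too large for Gronwall's lemma.

Yang and Zhang obtain $u$ from a Neumann problem and replace the squared distance by a
family of test functions of Dupuis--Ishii type \cite{DI1,DI2}. To construct these they
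study the moving domains $u(t,D)$, the flow of the transformed reflecting directions, and
the Sobolev regularity of hitting times of that flow. F.-Y.~Wang \cite[Theorem 2.2]{Wang}
simplified the argument and extended it to unbounded drifts, variable diffusion
coefficients and boundaries with Lipschitz second derivatives. His is the simplest earlier
proof known to us. It also uses the Neumann problem, and it too replaces the squared
distance by a process built from a function of Dupuis and Ishii.

\medskip
Here we keep the squared distance and choose $u$ so that \eqref{bdry} is nonpositive. For
this we allow $u$ one more component. Its first $d$ components satisfy the homogeneous
Neumann condition, and so contribute nothing to \eqref{bdry}. Its last component is a
perturbation of a truncated distance to $\p D$ and satisfies the \emph{Dirichlet}
condition. This component is nonnegative in $D$ and zero on $\p D$, so its contribution
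is nonpositive. The uniqueness proof is then the same as without a boundary. It needs no
cone conditions, test functions, estimates of the local time or stochastic Gronwall
inequality.

As far as we know this choice of $u$ is new, but its geometric ingredients are not.
Flattening the boundary locally to reach a half-space is classical for reflecting
diffusions (see \cite{AO}), our global version is a neat embedding in the sense of
\cite[Section 1.4]{Hirsch}, and the favourable sign of normal reflection in a convex set
is the basis of \cite{Tanaka}. No result of \cite{YZ} or \cite{Wang} is used. Apart from
textbook facts on Sobolev spaces, the distance function and stochastic calculus, we quote
only the $L^p$ estimate for the heat equation, the existence of reflecting Brownian
motion, and the Yamada--Watanabe theorem.

\medskip
Section 2 solves the two boundary value problems on a short time interval. Section 3
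constructs $u$ and contains the new step. Section 4 proves the standard stochastic
estimates in the form we need. The main result, Theorem \ref{main}, is stated and proved
in Section 5.

\medskip
The following notation is used throughout. We write $|\cdot|$ for the Euclidean norm of
vectors, matrices and tensors, and $\nabla$, $\nabla^2$, $\Delta$ for derivatives in $x$.
For vector-valued $u$, $\nabla u$ is the Jacobian matrix and $\p_nu=(\nabla u)n$. We set
\[
\LL:=\p_t+\tfrac12\Delta+b\cdot\nabla,\qquad Q_T:=(0,T)\times D,\qquad
S:=(0,1)\times\Rd,\qquad p:=2d+6,
\]
so that $p/2>d+2$. The space $W^{1,2}_p$ consists of the functions $v$ with
$v,\p_tv,\nabla v,\nabla^2v\in L^p$, and $\WW:=W^{1,2}_p(S)$. Weak derivatives are always
taken in a Borel version. Restrictions of functions in $C_c^\infty(\R^{d+1})$ are dense in
$\WW$. Since $p>d+2$, every $v\in\WW$ is continuous on $\bar S$ together with $\nabla v$,
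and
\begin{equation}\label{sob}
\|v\|_\infty+\|\nabla v\|_\infty\le C\|v\|_{\WW};
\end{equation}
see \cite[Lemma II.3.3]{LSU}.

\section{Parabolic PDEs with Neumann or Dirichlet conditions}

In this section $B$ is either of the boundary operators $Bv=\p_nv$ and $Bv=v$. We use the
classical $L^p$ theory of the heat equation, which is valid in bounded $C^2$ domains
(\cite[Theorem 2.1]{DHP}; see also \cite[Section IV.9]{LSU}): \emph{for each
$f\in L^p(Q_1)$ the problem
\[
\p_tv+\tfrac12\Delta v=-f\ \text{ in }Q_1,\qquad Bv=0\ \text{ on }(0,1)\times\p D,
\qquad v(1,\cdot)=0
\]
has a unique solution $v\in W^{1,2}_p(Q_1)$, and
$\|v\|_{W^{1,2}_p(Q_1)}\le C\|f\|_{L^p(Q_1)}$.}

Extend $v$ in the variable $x$ by a linear extension operator from $D$ to $\Rd$ that is
bounded on both $L^p$ and $W^{2,p}$ (\cite[Chapter VI]{Stein}), and call the result
$Gf\in\WW$. The map $G$ is linear, and by \eqref{sob} there is $K=K(D)$ such that, for
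both choices of $B$,
\begin{equation}\label{grad}
\|\nabla Gf\|_\infty\le K\|f\|_{L^p(Q_1)}.
\end{equation}
On a short time interval, a small correction therefore turns any $C^2$ function into a
solution of $\LL u=0$.

\begin{lem}\label{corr}
Let $h\in C^2_c(\Rd)$ and $\beta,\eta>0$. There is $T_0=T_0(D,h,\beta,\eta)\in(0,1]$ with
the following property. If $T\le T_0$ and $|b|\le\beta$ on $Q_T$, then some $v\in\WW$
satisfies
\[
\LL(h+v)=0\ \text{ a.e. in }Q_T,\qquad Bv=0\ \text{ on }[0,1]\times\p D,\qquad
\|\nabla v\|_\infty\le\eta .
\]
\end{lem}

\begin{proof}
Put $m:=\frac12\|\Delta h\|_\infty+\beta\|\nabla h\|_\infty$. Choose $T_0$ so small that
$\kappa:=K(T_0\operatorname{vol}D)^{1/p}$ satisfies $\beta\kappa\le\frac12$ and
$2m\kappa\le\eta$. If $f\in L^\infty(Q_T)$ is extended by zero to $Q_1$, then
$\|\nabla Gf\|_\infty\le\kappa\|f\|_\infty$ by \eqref{grad}. Hence
\[
f\longmapsto \LL h+b\cdot\nabla Gf
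\]
is a contraction of $L^\infty(Q_T)$ with constant $\frac12$. Its fixed point $f$ satisfies
$\|f\|_\infty\le2m$, because $|\LL h|\le m$. For $v:=Gf$ we get
$\|\nabla v\|_\infty\le\eta$ and $\LL(h+v)=\LL h-f+b\cdot\nabla Gf=0$ a.e.\ in $Q_T$. The
boundary condition holds at every point since $v$ and $\nabla v$ are continuous.
\end{proof}

\section{Transformation of the domain into a half-space}

We begin with an embedding of $\bar D$ into $\Rd\times[0,\infty)$ that does not involve
$b$. It is modelled on the map which sends a point to its projection on $\p D$ and its
distance from $\p D$.

\begin{lem}\label{emb}
There are a map $h=(\varphi,r)\in C_c^2(\Rd;\Rd\times\R)$ and a constant $c>0$ such that
\begin{itemize}
\item[\rm(i)] $\p_n\varphi=0$, $r=0$ and $\p_nr=1$ on $\p D$;
\item[\rm(ii)] $r(y)\ge c\dist(y,\p D)$ for $y\in\bar D$;
\item[\rm(iii)] $|x-y|\le4|h(x)-h(y)|$ for $x,y\in\bar D$.
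\end{itemize}
\end{lem}

\begin{proof}
Let $\rho$ be the signed distance to $\p D$, positive in $D$. For some $\e_0>0$ it is of
class $C^3$ on $\{|\rho|<2\e_0\}$, and $\nabla\rho=n$ on $\p D$ (see
\cite[Lemma 14.16]{GT} and its proof). Take $\chi\in C^\infty(\R)$ with $\chi(0)=0$,
$\chi'(0)=1$, $0\le\chi'\le1$, and $\chi'=0$ outside $[-1,1]$. For $0<\e\le\e_0$ the
function $\rho_\e:=\e\chi(\rho/\e)$ belongs to $C^3(\Rd)$ and satisfies
\[
|\rho_\e|\le\e,\quad|\nabla\rho_\e|\le1\ \text{ on }\Rd,\qquad\quad
\rho_\e=0,\quad\nabla\rho_\e=n\ \text{ on }\p D .
\]
Put $N:=\nabla\rho_{\e_0}\in C^2_c(\Rd;\Rd)$, fix $\e\le\e_0$ with
$\e\|\nabla N\|_\infty\le\frac12$, and define
\[
r:=\rho_\e,\qquad\varphi(x):=x-r(x)N(x).
\]
On $\p D$ we have $r=0$, $\p_nr=1$ and hence $\p_n\varphi=n-N=0$, which is (i). Property
(ii) holds because $\chi(s)/s$ has a positive lower bound on each bounded subset of
$(0,\infty)$. For (iii), write
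\[
x-y=\big(\varphi(x)-\varphi(y)\big)+\big(r(x)-r(y)\big)N(x)+r(y)\big(N(x)-N(y)\big).
\]
Each of the first two terms has norm at most $|h(x)-h(y)|$, and the third has norm at
most $\frac12|x-y|$. Finally, multiply $h$ by a smooth cutoff equal to $1$ near $\bar D$
to make its support compact.
\end{proof}

Next we correct $h$ so as to remove the drift. The boundary conditions are chosen so that
the image stays in the half-space and the reflection stays normal to its boundary.

\begin{prp}\label{zv}
For each $\beta>0$ there is $T_1=T_1(D,\beta)\in(0,1]$ with the following property. If
$T\le T_1$ and $|b|\le\beta$ on $Q_T$, then there is $u=(u^1,\dots,u^{d+1})$, with
components in $\WW$, such that $\LL u=0$ a.e.\ in $Q_T$ and, for all $t\in[0,T]$,
\begin{align}
&|x-y|\le8|u(t,x)-u(t,y)|, && x,y\in\bar D,\label{lip}\\
&\big(u(t,x)-u(t,y)\big)\cdot\p_nu(t,x)\le0, && x\in\p D,\ y\in\bar D.\label{sign}
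\end{align}
\end{prp}

\begin{proof}
Take $h$ and $c$ from Lemma \ref{emb} and put $\eta:=\min\{c,(8\sqrt{d+1})^{-1}\}$. Apply
Lemma \ref{corr} with the Neumann condition to $\varphi^1,\dots,\varphi^d$, and with the
Dirichlet condition to $r$. Let $T_1$ be the least of the resulting times, let
$v=(v^1,\dots,v^{d+1})$ be the corrections, and set $u:=h+v$. Then $\LL u=0$ a.e.\ in
$Q_T$. The map $v(t,\cdot)$ is $\frac18$-Lipschitz on $\Rd$, so \eqref{lip} follows from
Lemma \ref{emb}(iii).

Let $x\in\p D$ and $y\in\bar D$. By Lemma \ref{emb}(i) and the boundary conditions,
\[
\p_nu^i(t,x)=0\ \ (i\le d),\qquad u^{d+1}(t,x)=0,\qquad\p_nu^{d+1}(t,x)\ge1-\eta>0 .
\]
Since $v^{d+1}(t,\cdot)$ is $\eta$-Lipschitz and vanishes on $\p D$, Lemma \ref{emb}(ii)
gives
\[
u^{d+1}(t,y)\ge(c-\eta)\dist(y,\p D)\ge0 .
\]
Thus the left side of \eqref{sign} equals $-u^{d+1}(t,y)\,\p_nu^{d+1}(t,x)\le0$.
\end{proof}

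\section{Krylov's estimate and It\^o's formula}

Let $T\le1$. Call a process $(Y_t)_{t\le T}$ \emph{admissible} if $Y=W+V$, where $V$ is
continuous, adapted and of finite variation, with arbitrary $V_0$. The process $X$ in
\eqref{sde} is admissible, and so is any convex combination of admissible processes.

The two lemmas below are known, and we prove them to keep the paper self-contained. The
first is an elementary case of Krylov's estimate \cite{Krylov}, obtained by the usual
application of It\^o's formula (compare \cite[Section 2.2]{Wang}).

\begin{lem}\label{kry}
Let $q>d+2$, let $Y=W+V$ be admissible, and let $\tau\le T$ be a stopping time with
$|V|_\tau\le k$ for a constant $k$. Then, for every Borel function $f$ on $S$,
\begin{equation}\label{occ}
E\int_0^\tau|f(t,Y_t)|\,dt\le C(1+k)\|f\|_{L^q(S)},
\end{equation}
where $C=C(d,q)$. In particular, $(t,Y_t)_{t\le T}$ almost surely spends zero time in any
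given Lebesgue null set.
\end{lem}

\begin{proof}
Let $g_s$ be the density of $W_s$ and $q':=q/(q-1)$. For $f\in C_c^\infty(S)$, extended by
zero, the function
\[
w(t,x):=\int_0^1\!\!\int_{\Rd}g_s(y-x)f(t+s,y)\,dy\,ds
\]
is smooth and satisfies $\p_tw+\frac12\Delta w=-f$ for $t\ge0$. By scaling,
$\|g_s\|_{q'}+\|\nabla g_s\|_{q'}\le Cs^{-1/2-d/(2q)}$ for $s\le1$, and this bound is in
$L^{q'}(0,1)$ because $q>d+2$. So $\|w\|_\infty+\|\nabla w\|_\infty\le C\|f\|_{L^q(S)}$ by
H\"older's inequality. It\^o's formula now yields
\[
\Big|E\int_0^\tau f(t,Y_t)\,dt\Big|
=\Big|E\Big[w(0,Y_0)-w(\tau,Y_\tau)+\int_0^\tau\nabla w(t,Y_t)\cdot dV_t\Big]\Big|
\le C(1+k)\|f\|_{L^q(S)} .
\]
By duality, the finite measure $\Gamma\mapsto E\int_0^\tau I_\Gamma(t,Y_t)\,dt$ on $S$ has
a density whose $L^{q'}$ norm is at most $C(1+k)$. This proves \eqref{occ}. For the last
assertion take $\tau=T\wedge\inf\{t:|V|_t\ge k\}$ and let $k\to\infty$.
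\end{proof}

The second lemma consists of the It\^o--Krylov formula and the familiar interpolation
between two solutions, as used in \cite{GM,YZ}.

\begin{lem}\label{ito}
Let $u$ have components in $\WW$, and let $Y=W+V$ and $\tilde Y=W+\tilde V$ be admissible.
Then, on $[0,T]$,
\begin{equation}\label{itof}
du(t,Y_t)=(\p_tu+\tfrac12\Delta u)(t,Y_t)\,dt+\nabla u(t,Y_t)\,dY_t .
\end{equation}
Moreover, there is a progressively measurable process $a\ge0$ such that
$\int_0^Ta_t^2\,dt<\infty$ a.s.\ and
\begin{equation}\label{diff}
|\nabla u(t,Y_t)-\nabla u(t,\tilde Y_t)|\le a_t|Y_t-\tilde Y_t|
\qquad dt\otimes P\text{-a.e.}
\end{equation}
\end{lem}

\begin{proof}
Let $\tau_k:=T\wedge\inf\{t:|V|_t+|\tilde V|_t\ge k\}$. Almost surely $\tau_k=T$ for large
$k$, so it is enough to argue on $[0,\tau_k]$. Choose smooth compactly supported $u_j$
converging to $u$ in $\WW$. By \eqref{sob}, $u_j\to u$ and $\nabla u_j\to\nabla u$
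uniformly on $\bar S$. By \eqref{occ} with $q=p$,
\[
E\int_0^{\tau_k}\big|(\p_t+\tfrac12\Delta)(u_j-u)\big|(t,Y_t)\,dt\to0 .
\]
Hence every term in It\^o's formula for $u_j$ converges in probability, and \eqref{itof}
follows.

For $w$ with components in $\WW$ define
\[
a_t[w]:=\Big(\int_0^1\big|\nabla^2w\big(t,\theta Y_t+(1-\theta)\tilde Y_t\big)\big|^2
\,d\theta\Big)^{1/2}.
\]
Apply \eqref{occ} with $q=p/2$ to each process $\theta Y+(1-\theta)\tilde Y$ and integrate
in $\theta$. This gives
\begin{equation}\label{abound}
E\int_0^{\tau_k}a_t[w]^2\,dt\le C(1+k)\|\nabla^2w\|_{L^p(S)}^2 .
\end{equation}
So $a:=a[u]$ has the required integrability. By the fundamental theorem of calculus,
\[
|\nabla u_j(t,Y_t)-\nabla u_j(t,\tilde Y_t)|\le a_t[u_j]\,|Y_t-\tilde Y_t|
\le\big(a_t+a_t[u_j-u]\big)|Y_t-\tilde Y_t| .
\]
By \eqref{abound}, $a_t[u_j-u]\to0$ a.e.\ on $\{t\le\tau_k\}$ along a subsequence, and we
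obtain \eqref{diff}.
\end{proof}

\section{Existence and uniqueness}

As in \cite{YZ}, a weak solution is obtained by a change of measure.

\begin{prp}\label{weak}
For all $x\in\bar D$ and $T>0$, equation \eqref{sde} has a solution on $[0,T]$ with
$X_0=x$, on some filtered probability space.
\end{prp}

\begin{proof}
In a bounded $C^2$ domain, \eqref{sde} with $b=0$ and $X_0=x$ has a solution $(X,L)$
driven by any given Brownian motion $W'$ (see \cite{LS,Saisho}). The process
$b(t,X_t)I_D(X_t)$ is bounded on $[0,T]$. By Girsanov's theorem,
\[
W_t:=W'_t-\int_0^tb(s,X_s)I_D(X_s)\,ds,\qquad t\le T,
\]
is a Brownian motion under an equivalent probability. The factor $I_D$ can be dropped,
since $X$ spends zero time on $\p D$ by Lemma \ref{kry}, applied on successive intervals.
So $(X,L)$ solves \eqref{sde} with this $W$.
\end{proof}

\begin{prp}\label{uniq}
Let $T>0$. Two solutions $(X,L)$ and $(\tilde X,\tilde L)$ of \eqref{sde} on $[0,T]$, with
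the same filtration, the same $W$ and $X_0=\tilde X_0$ a.s., are indistinguishable.
\end{prp}

\begin{proof}
Let $\beta>0$ bound $|b|$ on $Q_T$. Suppose first that $T\le T_1(D,\beta)$. Take $u$ from
Proposition \ref{zv} and set
\[
Z_t:=u(t,X_t)-u(t,\tilde X_t),\qquad\sigma_t:=\nabla u(t,X_t)-\nabla u(t,\tilde X_t).
\]
Since $\LL u=0$ a.e.\ in $(0,T)\times\bar D$, Lemma \ref{kry} shows that a.s.\
$\LL u(t,X_t)=0$ for almost every $t$. Thus \eqref{itof} becomes
\[
du(t,X_t)=\nabla u(t,X_t)\,dW_t+\p_nu(t,X_t)\,d|L|_t ,
\]
and likewise for $\tilde X$. Consequently
\[
d|Z_t|^2=2Z_t\cdot\sigma_t\,dW_t+|\sigma_t|^2dt
+2Z_t\cdot\p_nu(t,X_t)\,d|L|_t-2Z_t\cdot\p_nu(t,\tilde X_t)\,d|\tilde L|_t .
\]
The measures $d|L|_t$ and $d|\tilde L|_t$ are carried by $\{t:X_t\in\p D\}$ and
$\{t:\tilde X_t\in\p D\}$ respectively. So the last two terms are nonpositive, by
\eqref{sign} with $(x,y)=(X_t,\tilde X_t)$ and $(x,y)=(\tilde X_t,X_t)$. Also
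$|\sigma_t|\le8a_t|Z_t|$ a.e., by \eqref{diff} and \eqref{lip}. Put
$A_t:=64\int_0^ta_s^2\,ds$, which is finite a.s. As $Z_0=0$, the product rule gives
\[
e^{-A_t}|Z_t|^2\le2\int_0^te^{-A_s}Z_s\cdot\sigma_s\,dW_s .
\]
The integrand on the right is bounded, so the integral has mean zero. Hence $Z_t=0$ a.s.\
for each $t$. By \eqref{lip} and continuity $X=\tilde X$ on $[0,T]$, and then
$L=\tilde L$ by \eqref{sde}.

For general $T$, divide $[0,T]$ into finitely many intervals of length at most
$T_1(D,\beta)$. On an interval starting at time $s$, the pair
$(X_{s+\cdot},L_{s+\cdot}-L_s)$ solves \eqref{sde} with Brownian motion $W_{s+\cdot}-W_s$
and drift $b(s+\cdot,\cdot)$, which is again bounded by $\beta$. The same holds for
$(\tilde X,\tilde L)$. So the first case applies to the intervals one after another.
\end{proof}

We arrive at the theorem of Yang and Zhang.

\begin{thm}\label{main}
Let $D\subset\Rd$ be a bounded $C^3$ domain, and let $b$ be measurable and bounded on
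$[0,T]\times D$ for each $T>0$. Then for every $x\in\bar D$ equation \eqref{sde} has a
strong solution $(X_t,L_t)_{t\ge0}$ with $X_0=x$. Every solution with the same $W$ and the
same starting point is indistinguishable from it.
\end{thm}

\begin{proof}
The Yamada--Watanabe theorem \cite{YW} states that existence of a solution on some
filtered space, together with pathwise uniqueness, implies that a strong solution exists
for any given Brownian motion. A version for general equations and constraints, which
includes \eqref{sde}, is in \cite[Theorem 1.5 and Section 2]{Kurtz}. By Propositions
\ref{weak} and \ref{uniq}, there is therefore a strong solution on each $[0,T]$. By
Proposition \ref{uniq} these solutions are consistent as $T$ increases, and the resulting
solution on $[0,\infty)$ is unique.
\end{proof}

\begin{remark}
Theorem \ref{main} remains true for bounded $C^2$ domains. The third derivative of the
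boundary was used only in Lemma \ref{emb}, to make $rN$ a $C^2$ map. If $\p D$ is $C^2$,
then $\rho_\e\in C^2(\Rd)$. Keep $r=\rho_\e$, let $e_1,\dots,e_d$ be the standard basis,
and define $N$ instead by
\[
N^i(x):=\int_0^1(\p_i\rho_{\e_0})\big(x+\theta r(x)e_i\big)\,d\theta .
\]
Then $r(x)N^i(x)=\rho_{\e_0}(x+r(x)e_i)-\rho_{\e_0}(x)$ is of class $C^2$. Moreover $N=n$
on $\p D$ and $|N|\le\sqrt d$. Since $|\nabla r|\le1$, we have
$\|\nabla N\|_\infty\le2\sqrt d\,\|\nabla^2\rho_{\e_0}\|_\infty$ for every $\e\le\e_0$, so
we can still choose $\e$ with $\e\|\nabla N\|_\infty\le\frac12$. All the proofs go through
with the constants $4$, $8$, $64$ replaced by $4\sqrt d$, $8\sqrt d$, $64d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AO}
Anderson R F, Orey S. Small random perturbation of dynamical systems with reflecting
boundary. Nagoya Mathematical Journal, 1976, 60: 189--216.

\bibitem{DHP}
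Denk R, Hieber M, Pr\"uss J. Optimal $L^p$-$L^q$-estimates for parabolic boundary value
problems with inhomogeneous data. Mathematische Zeitschrift, 2007, 257: 193--224.

\bibitem{DI1}
Dupuis P, Ishii H. On oblique derivative problems for fully nonlinear second-order
elliptic partial differential equations on nonsmooth domains. Nonlinear Analysis, 1990,
15: 1123--1138.

\bibitem{DI2}
Dupuis P, Ishii H. SDEs with oblique reflection on nonsmooth domains. Annals of
Probability, 1993, 21: 554--580.

\bibitem{GT}
Gilbarg D, Trudinger N S. Elliptic Partial Differential Equations of Second Order.
Springer, 2001.

\bibitem{GM}
Gy\"ongy I, Mart\'{\i}nez T. On stochastic differential equations with locally unbounded
drift. Czechoslovak Mathematical Journal, 2001, 51: 763--783.

\bibitem{Hirsch}
Hirsch M W. Differential Topology. Springer, 1976.

\bibitem{Krylov}
Krylov N V. On estimates of the maximum of a solution of a parabolic equation and
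estimates of the distribution of a semimartingale. Mathematics of the USSR-Sbornik, 1987,
58: 207--221.

\bibitem{KR}
Krylov N V, R\"ockner M. Strong solutions of stochastic equations with singular time
dependent drift. Probability Theory and Related Fields, 2005, 131: 154--196.

\bibitem{Kurtz}
Kurtz T G. Weak and strong solutions of general stochastic models. Electronic
Communications in Probability, 2014, 19, no.~58. arXiv:1305.6747.

\bibitem{LSU}
Lady\v{z}enskaja O A, Solonnikov V A, Ural'ceva N N. Linear and Quasi-linear Equations of
Parabolic Type. American Mathematical Society, 1968.

\bibitem{LS}
Lions P L, Sznitman A S. Stochastic differential equations with reflecting boundary
conditions. Communications on Pure and Applied Mathematics, 1984, 37: 511--537.

\bibitem{Saisho}
Saisho Y. Stochastic differential equations for multi-dimensional domain with reflecting
boundary. Probability Theory and Related Fields, 1987, 74: 455--477.

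\bibitem{Stein}
Stein E M. Singular Integrals and Differentiability Properties of Functions. Princeton
University Press, 1970.

\bibitem{Tanaka}
Tanaka H. Stochastic differential equations with reflecting boundary condition in convex
regions. Hiroshima Mathematical Journal, 1979, 9: 163--177.

\bibitem{Ver1}
Veretennikov A Yu. On strong solutions and explicit formulas for solutions of stochastic
integral equations. Mathematics of the USSR-Sbornik, 1981, 39: 387--403.

\bibitem{Ver2}
Veretennikov A Yu. On the strong and weak solutions of one-dimensional stochastic
equations with boundary conditions. Theory of Probability and its Applications, 1982, 26:
670--686.

\bibitem{Wang}
Wang F-Y. Distribution dependent reflecting stochastic differential equations.
arXiv:2106.12737, 2021.

\bibitem{YW}
Yamada T, Watanabe S. On the uniqueness of solutions of stochastic differential equations.
Journal of Mathematics of Kyoto University, 1971, 11: 155--167.

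\bibitem{YZ}
Yang S, Zhang T. Strong solutions to reflecting stochastic differential equations with
singular drift. arXiv:2002.12150, 2020.

\bibitem{Zhang}
Zhang T S. On the strong solutions of one-dimensional stochastic differential equations
with reflecting boundary. Stochastic Processes and their Applications, 1994, 50: 135--147.

\bibitem{Zvonkin}
Zvonkin A K. A transformation of the phase space of a diffusion process that removes the
drift. Mathematics of the USSR-Sbornik, 1974, 22: 129--149.

\end{thebibliography}
\end{document}
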